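\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\p{{\mathfrak p}}
\def\s{{\mathfrak s}}
\def\z{{\mathfrak z}}
\def\hG{{\widehat G}}
\def\hg{{\widehat{\mathfrak g}}}
\def\bg{{\overline{\mathfrak g}}}
\def\Aut{\operatorname{Aut}}
\def\Bir{\operatorname{Bir}}
\def\Der{\operatorname{Der}}
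\def\Sym{\operatorname{Sym}}
\def\Spec{\operatorname{Spec}}
\def\Lie{\operatorname{Lie}}

\begin{document}

\title[Realizing a group action]
{Realizing a group action \\ as a connected automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a connected linear algebraic group $G$ of birational
transformations of a complex variety, we ask whether $G$ is the
connected automorphism group of some smooth projective model.
We answer this question for all actions without a dense orbit
and for all actions of reductive groups.
Apart from a classical list of exceptions, the smallest connected
automorphism group of a model has as its Lie algebra the vector
fields that are integral over the Lie algebra of $G$.
For reductive $G$, this group is reductive. Its connected center
is the largest torus of central automorphisms, and its semisimple
part is isogenous to the connected automorphism group of a flag
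variety attached to the action.
\end{abstract}

\maketitle

\section{Introduction}

Any connected linear algebraic group $G$ of birational
transformations of a variety $Y$ acts regularly on a suitable
smooth projective model $X$ of $Y$.
Usually the unit component $\Aut(X)^0$ is larger than $G$,
and one may try to remove the extra automorphisms by blowing
up invariant subvarieties.
The problem is to decide when this succeeds, and to find the
automorphisms that survive when it does not.
For $Y = \PP^n$, one is asking which connected algebraic subgroups
of the Cremona group are of the form $\Aut(X)^0$.

If only the abstract group is prescribed, there is no obstruction.
Brion~\cite{Br2} realized every connected algebraic group as some
$\Aut(X)^0$, and Florence~\cite{Fl} realized every linear algebraic
group as some $\Aut(X)$.
Both construct a variety for the purpose.
For a given action, the groups $\Aut(X)^0$ decrease under
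blowing up and hence stabilize, a fact used by
Koll\'ar~\cite{Ko1}, but the limit can be larger than $G$.
The first examples are the exceptional flag varieties of
Onishchik and Demazure~\cite{De}, which Brylinski and
Kostant~\cite{BK} explained by means of the moment map.
For regular embeddings of spherical homogeneous spaces, the
automorphisms preserving the boundary were studied by Bien, Brion
and Pezzini~\cite{BiBr,Br1,Pe}.
For arbitrary actions of reductive groups, Knop's completely regular
differential operators~\cite{Kn2} provide vector fields that
survive on every model, and thus a lower bound for the limit.

We determine the limit for every action of a reductive group,
spherical or not, and for every action without a dense orbit.
We call it the \emph{envelope} $\hG$ of $G$.
So $G$ is the connected automorphism group of a model if and only if
$\hG = G$ holds.
To describe $\hG$, view rational vector fields on $Y$ as functions on
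the cotangent bundle.
The \emph{integral closure} $\bg$ of $\g = \Lie(G)$ consists of the
vector fields that are integral over the algebra of functions
generated by $\g$.
We say that the action has a \emph{homogeneous divisor} if some model
contains a complete orbit of codimension one.
Theorems~\ref{thm:nodense} and~\ref{thm:red} together give our first
main result.

\begin{introthm}
Let a connected linear algebraic group $G$ act faithfully and without
homogeneous divisor on a complex variety.
Assume that $G$ has no dense orbit or that $G$ is reductive.
Then the Lie algebra of $\hG$ equals $\bg$.
In particular, there is a smooth projective model $X$ with
$\Aut(X)^0 = G$ if and only if $\g = \bg$ holds.
\end{introthm}

In both cases, the actions with a homogeneous divisor are classical.
They have a largest model, which is either a flag variety times a curve
or one of Akhiezer's completions by homogeneous divisors;
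see Remark~\ref{rem:homdiv}.
Nonreductive groups with a dense orbit are not covered by our results.
For them the formula can fail, see Example~\ref{ex:fail},
and we do not determine the envelope.
It does hold for every action once $Y$ is replaced with
$Y \times \PP^2$.

The inclusion $\bg \subseteq \Lie(\hG)$ follows Knop's ideas and is
presented in Section~\ref{sec:models}.
Our contribution is the converse.
In Section~\ref{sec:nodense}, we follow a formal arc through an
infinite sequence of blow-ups of orbits.
A vector field that survives all of them is, along the arc,
a combination with regular coefficients of the elements of $\g$ and
the velocity of the arc.
A nonconstant invariant function then rules out the velocity term.
In Section~\ref{sec:red}, where $G$ is reductive, the eigenfunctions
of a Borel subgroup $B \subseteq G$ take the place of the invariants.

Section~\ref{sec:structure} makes the answer explicit for reductive
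groups.
Let $P \supseteq B$ be the common stabilizer of the $B$-invariant
prime divisors of a model and $P^-$ the opposite parabolic subgroup.
Following Knop~\cite{Kn3}, call a torus in $\Bir(Y)$ \emph{central}
if it commutes with $G$ and multiplies every $B$-eigenfunction by
scalars.
The second main result is Theorem~\ref{thm:structure}.

\begin{introthm}
Let a connected reductive group $G$ act faithfully and without
homogeneous divisor on a complex variety.
Then $\hG$ is reductive, its connected center is the largest central
torus, and its semisimple part is isogenous to $\Aut(G/P^-)^0$.
\end{introthm}

Thus a simple factor of $G$ can grow only in the three ways known from
flag varieties, namely $C_n \subset A_{2n-1}$, $B_n \subset D_{n+1}$
and $G_2 \subset B_3$, and whether it grows depends on $P$ alone.
Consequences for Cremona groups and examples are collected in
Section~\ref{sec:appl}.

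\tableofcontents

\section{Models and the integral closure}
\label{sec:models}

We work over $\CC$.
Throughout, $Y$ is an irreducible variety with function field $K$,
and $G \subseteq \Bir(Y)$ is a connected linear algebraic group.
Differentiating the action on $K$ identifies $\g$ with a Lie
subalgebra of the algebra $\Der(K)$ of rational vector fields.

A \emph{model} is a smooth projective $G$-variety together with an
equivariant birational map to $Y$.
Models exist by Weil's regularization theorem~\cite{We}, Sumihiro's
theorem~\cite{Su} and equivariant resolution of
singularities~\cite[Chap.~3]{Ko2}.
By passing to a higher model, one can resolve an equivariant rational
map to a projective $G$-variety, make an invariant ideal sheaf
invertible, or make an invariant prime divisor smooth.
In particular, any two models are dominated by a third one.
For every model $X$, we regard $\Aut(X)^0$ as a subgroup of $\Bir(Y)$.

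\begin{proposition}
\label{prop:envelope}
Among the groups $\Aut(X)^0$, where $X$ runs through the models,
there is a smallest one, the envelope $\hG$.
Its Lie algebra $\hg$ consists of the rational vector fields that
are regular on every model.
\end{proposition}

\begin{proof}
If $X'$ dominates $X$, then $\Aut(X')^0 \subseteq \Aut(X)^0$ holds
by Blanchard's lemma~\cite[Cor.~4.2.6]{BSU}.
Choose $X$ with $\Aut(X)^0$ of minimal dimension.
Given any model $X_1$, let $X'$ dominate $X$ and $X_1$.
Then $\Aut(X)^0 = \Aut(X')^0 \subseteq \Aut(X_1)^0$.
The second claim follows, because the Lie algebra of $\Aut(X)^0$ is
the space of global sections of the tangent sheaf $\cT_X$.
\end{proof}

\begin{definition}
Let $\CC[\g] \subseteq \Sym_K \Der(K)$ be the $\CC$-subalgebra
generated by $\g$.
The \emph{integral closure} of $\g$ is
$$
\bg \ := \ \{\xi \in \Der(K); \ \xi \text{ is integral over } \CC[\g]\}.
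$$
\end{definition}

The next construction and the subsequent proposition are, in essence,
due to Knop~\cite{Kn2}; the map to the Grassmannian is also used
in~\cite{Br3}.
We give the arguments, since we need them for arbitrary $G$.

\begin{construction}
\label{constr:pf}
For a model $X$, let $\cE \subseteq \cT_X$ be the subsheaf generated
by $\g$.
The model is \emph{pseudo-free} if $\cE$ is locally free.
Sending a general point $x$ to its isotropy algebra $\g_x$ defines an
equivariant rational map to a Grassmannian of subspaces of $\g$.
If this map is a morphism on $X$, then $\cE$ is the pullback of the
universal quotient bundle.
Thus every model is dominated by a pseudo-free one.

For pseudo-free $X$ and $x \in X$, let $\h_x \subseteq \g_x$ be the
kernel of the map from $\g$ onto the fiber $\cE(x)$.
The total space of the dual of $\cE$ is the closed invariant subvariety
$$
N \ := \ \{(x,\alpha) \in X \times \g^*; \ \alpha(\h_x) = 0\}.
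$$
The projection $N \to \g^*$ is proper.
Its image $M$ is the closure of the image of the moment map
$T^*X \to \g^*$.
The ring
$$
R \ := \ \Gamma(N,\cO) \ = \ \bigoplus_{k \ge 0} \Gamma(X,\Sym^k \cE)
$$
is an integral domain and a finite module over $\CC[M] = \CC[\g]$.
\end{construction}

\begin{proposition}
\label{prop:closure}
For every pseudo-free model $X$, we have $\bg = \Gamma(X,\cE)$.
Moreover, $\bg \subseteq \hg$ holds.
\end{proposition}

\begin{proof}
Sections of $\cE$ belong to $R$ and hence are integral over $\CC[\g]$.
Conversely, let $\xi \in \bg$ and let $\cE_K$ be the generic fiber of
$\cE$.
As $\Sym_K \Der(K)$ is a polynomial ring over $\Sym_K \cE_K$, we
have $\xi \in \cE_K$.
So $\xi$ is a rational function on the smooth variety $N$, integral
over $R$, and therefore regular.

A vector field that is regular on $X$ is regular outside a subset of
codimension at least two on every model dominated by $X$, and hence
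everywhere on that model.
This gives $\bg \subseteq \hg$.
\end{proof}

\begin{remark}
\label{rem:poles}
Let $X$ be pseudo-free.
Outside a proper closed invariant subset, $\cE$ is a subbundle of
$\cT_X$.
Consequently, if a regular vector field on $X$ lies in $\cE_K$,
then, as a rational section of $\cE$, it can have poles only along
invariant prime divisors.
\end{remark}

\begin{example}[Translations I]
\label{ex:trans1}
Let $Y = Z \times \CC$, with coordinate $t$ on the second factor.
A finite dimensional subspace $0 \ne V \subseteq \CC(Z)$ acts as a
vector group via $(z,t) \mapsto (z,t+v(z))$.
Its Lie algebra is $V\partial_t$.
We may take $Z$ smooth and projective such that $V$ is a base point
free space of sections of an invertible sheaf $\cL \subseteq \CC(Z)$.
On a model mapping to $Z$, the sheaf $\cE$ is the pullback of $\cL$.
Hence $\bg = \Gamma(Z,\cL)\,\partial_t$ is given by the complete linear
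system.
\end{example}

\begin{definition}
The action of $G$ has a \emph{homogeneous divisor} if some model
contains a complete $G$-orbit of codimension one.
\end{definition}

\begin{proposition}
\label{prop:tangent}
Assume that the action has no homogeneous divisor.
Then every $\xi \in \hg$ is tangent to every invariant prime divisor
$D$ of every model $X$.
Equivalently, $\xi(f)/f$ has no pole along $D$ for any $f \in K^*$.
\end{proposition}

\begin{proof}
The claim depends only on the local ring of $D$, so we may assume that
$D$ is smooth.
Choose a closed orbit $Z \subseteq D$.
By assumption, $Z \ne D$.
After blowing up $Z$, the proper transform of $D$ is smooth and
contains a smooth invariant prime divisor.
Changing notation, we call this divisor $Z \subseteq D$.

Take local coordinates $u,v,\ldots$ at a point of $Z$ with $D = V(u)$
and $Z = V(u,v)$.
Blow up $Z$, then the intersection of the proper transform of $D$ with
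the exceptional divisor, and so on.
Each step gives a model and leaves $D$ unchanged.
After $k$ steps, $u/v^k$ is regular at the chosen point of $D$.
Therefore
$$
\xi(u/v^k)_{\vert D} \ = \ v^{-k}\, \xi(u)_{\vert D}
$$
is regular at this point for every $k$.
This forces $\xi(u)_{\vert D} = 0$.
\end{proof}

\begin{remark}
\label{rem:homdiv}
Assume that a model $X$ contains a complete orbit $D$ of codimension
one, and that $G$ has no dense orbit or is reductive.
Then there is a model $X_1$ all of whose orbits have codimension at
most one.
Since loci of indeterminacy are invariant and of codimension at least
two, $X_1$ dominates every model, and thus $\hG = \Aut(X_1)^0$.

Indeed, if there is no dense orbit, then $K^G$ is the function field
of a smooth projective curve $C$.
Modifying $X$ away from $D$, we obtain an invariant morphism $X \to C$
with connected fibers.
No other invariant prime divisor meets $D$, so $D$ is the support of
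a fiber.
Hence the closed set of orbits of codimension at least two does not
dominate $C$, and the general fiber is a flag variety $G/Q$.
The fixed points of a Borel subgroup provide a rational section,
and we can take $X_1 = G/Q \times C$.
If $G$ is reductive with a dense orbit, then the local structure
theorem~\cite{BLV} along $D$ shows that this orbit is spherical of rank
one.
We take for $X_1$ its completion by homogeneous divisors.
These varieties are classified in~\cite{Ak}; for their automorphism
groups, see also~\cite{Br1,Pe}.
\end{remark}

\section{Actions without a dense orbit}
\label{sec:nodense}

In this section, $G$ is an arbitrary connected linear algebraic group.

\begin{theorem}
\label{thm:nodense}
Assume that the action of $G$ has neither a dense orbit nor a
homogeneous divisor.
Then $\hg = \bg$ holds.
\end{theorem}

The proof rests on a statement about formal arcs, which holds for
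every action.
Set $O := \CC[[t]]$.
For an arc $\gamma \colon \Spec O \to X$ in a model, consider the free
$O$-module $T_\gamma := \gamma^*\cT_X$.
It contains the velocity $\dot\gamma$ and the submodule $\g_\gamma$
generated by the pullbacks of the elements of $\g$.
We call $\gamma$ \emph{transversal} if $\dot\gamma(0)$ is not tangent
to the orbit through $\gamma(0)$.

\begin{lemma}
\label{lem:arc}
For every $\xi \in \hg$ and every transversal arc $\gamma$ in a model
$X$, we have
$$
\gamma^*\xi \ \in \ \g_\gamma + O\,\dot\gamma.
$$
\end{lemma}

\begin{proof}
Write $F_\gamma := \g_\gamma + O\,\dot\gamma$.
By Krull's intersection theorem, it suffices to show
$\gamma^*\xi \in F_\gamma + t^kT_\gamma$ for all $k$.
We prove this by induction on $k$, simultaneously for all $X$ and
$\gamma$.
The case $k=0$ just says that $\xi$ is regular on $X$.

Let $x := \gamma(0)$ and $Z := G \cdot x$.
The image of $F_\gamma$ in $T_\gamma/tT_\gamma = T_xX$ is
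$T_xZ + \CC\,\dot\gamma(0)$.
If $Z$ has codimension one, then $F_\gamma = T_\gamma$ by Nakayama's
lemma, and we are done.

Otherwise, blow up the closure $\overline Z$ and resolve the
singularities equivariantly, without changing the smooth locus.
This gives a model $\pi \colon X' \to X$.
Over the neighbourhood $X \setminus (\overline Z \setminus Z)$ of $x$,
it is the blow-up of the smooth subvariety $Z$; call its exceptional
divisor $E$.
Some local equation of $Z$ has order one along $\gamma$.
Thus $\gamma$ lifts to an arc $\gamma'$ that meets $E$ transversally
at $x' := \gamma'(0)$.
As $E$ is invariant, $\gamma'$ is a transversal arc.

The differential $d\pi \colon T_{\gamma'} \to T_\gamma$ maps
$F_{\gamma'}$ onto $F_\gamma$ and $\gamma'^*\xi$ to $\gamma^*\xi$.
Modulo $t$, it maps $T_{x'}X' = T_{x'}E + \CC\,\dot\gamma'(0)$ into
$T_xZ + \CC\,\dot\gamma(0)$.
In other words,
$$
d\pi(T_{\gamma'}) \ \subseteq \ F_\gamma + tT_\gamma.
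$$
The induction hypothesis gives
$\gamma'^*\xi \in F_{\gamma'} + t^kT_{\gamma'}$.
Applying $d\pi$, we obtain
$\gamma^*\xi \in F_\gamma + t^{k+1}T_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodense}]
Fix a pseudo-free model $X$ and $\xi \in \hg$.
For nonconstant $h \in K^G$, the components of the level sets of $h$
are invariant prime divisors.
Proposition~\ref{prop:tangent} therefore gives $\xi(h) = 0$.
By Rosenlicht's theorem, $\cE_K$ is the space of derivations
annihilating $K^G$.
Thus $\xi$ is a rational section of $\cE$, and by
Proposition~\ref{prop:closure} we have to show that it has no poles.

Suppose that it has a pole of order $k \ge 1$ along a prime divisor
$D$.
By Remark~\ref{rem:poles}, $D$ is invariant.
Choose a general point $x \in D$ and local coordinates
$u,w_1,\ldots,w_m$ at $x$ with $D = V(u)$.
Then $u^k\xi$ is a local section of $\cE$ with nonzero value in
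$\cE(x)$.

Pick $w_i(t) \in tO$ such that $t,w_1(t),\ldots,w_m(t)$ are
algebraically independent over $\CC$.
Setting $u = t$ and $w_i = w_i(t)$ defines an arc $\gamma$ through $x$.
It is transversal, because it is not tangent to $D$, and it induces an
embedding of fields $K \to \CC((t))$.
In particular, $\gamma^*\cE \to \g_\gamma$ is an isomorphism, and the
pole of $\xi$ means $\gamma^*\xi \notin \g_\gamma$.

On the other hand, Lemma~\ref{lem:arc} yields
$$
\gamma^*\xi \ = \ \eta + a\,\dot\gamma,
\qquad \eta \in \g_\gamma, \quad a \in O.
$$
Since there is no dense orbit, there exists a nonconstant $h \in K^G$.
Pair this equation with $dh$ over $\CC((t))$.
Both $\xi$ and $\g$ annihilate $h$, so we get $a\,(\gamma^*h)' = 0$.
The Laurent series $\gamma^*h$ is not constant, and hence $a = 0$.
Thus $\gamma^*\xi \in \g_\gamma$, a contradiction.
\end{proof}

\begin{example}[Translations II]
In Example~\ref{ex:trans1}, assume $\dim(Z) \ge 1$.
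Then there is no dense orbit, and all complete orbits are points.
By Theorem~\ref{thm:nodense}, the envelope of $V$ is the vector group
$\Gamma(Z,\cL)$.
So $V$ is the connected automorphism group of a model precisely if it
is a complete linear system.
For instance, for $d \ge 1$, the plane Cremona transformations
$$
(z,t) \ \mapsto \ (z,\, t + a + bz^d), \qquad a,b \in \CC,
$$
form a group $\GG_a^2$ whose envelope is $\GG_a^{d+1}$.
\end{example}

\begin{example}
\label{ex:fail}
Let $G = \GG_a \times \GG_m$ act on itself, with coordinates $t$ and
$z$.
There is no homogeneous divisor.
The sheaf $\cE = \g \otimes \cO$ is trivial, so $\bg = \g$.

Every model is dominated by a surface obtained from
$\PP^1 \times \PP^1$ by successively blowing up $G$-fixed points, and
these lie over $t = \infty$.
By induction, all such blow-ups are toric.
Indeed, on any toric blow-up, the scaling of $z$ acts nontrivially on
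each curve over $t = \infty$, so its fixed points there are fixed by
the whole two-dimensional torus.
Thus $t\partial_t$ belongs to $\hg$, but not to $\bg$.
\end{example}

\section{Actions of reductive groups}
\label{sec:red}

In this section and the next one, $G$ is reductive and may have a
dense orbit.

\begin{theorem}
\label{thm:red}
Assume that $G$ is reductive and acts without homogeneous divisor.
Then $\hg = \bg$ holds.
\end{theorem}

Fix a Borel subgroup $B \subseteq G$ and a maximal torus
$T \subseteq B$.
An \emph{eigenfunction} is a $B$-eigenvector in $K$.
Where line bundles have to be linearized, we pass to a finite cover of
$G$; this does not change the models.

Let $P \supseteq B$ be the common stabilizer of all $B$-invariant
prime divisors of a model.
It does not depend on the model.
Write $P = P_uL$ with the unipotent radical $P_u$ and the Levi subgroup
$L \supseteq T$.
We use the local structure theorem of Brion, Luna and Vust in the
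following two forms; see~\cite{BLV} and~\cite[Sec.~4]{Ti}.
\begin{enumerate}
\item[(L1)]
Every model has a $P$-invariant open subset of the form
$P_u \times W$, where $W$ is an $L$-invariant affine subvariety on
which $[L,L]$ acts trivially.
\item[(L2)]
Let $s$ be a highest weight vector of a simple $G$-module $V$.
Then the unipotent radical of the stabilizer of $\CC s$ acts freely on
the open subset $\{s \ne 0\}$ of the space $\PP(V^*)$ of lines in
$V^*$.
\end{enumerate}
By~(L1), the eigenfunctions are the $T$-eigenvectors of $\CC(W)$.
They generate this field, and their weights are characters of $L$.

\begin{construction}
\label{constr:adapted}
On any model, there is an effective $B$-invariant divisor with
stabilizer $P$.
Its canonical section $s$ is a highest weight vector of a simple
$G$-module $V$ of sections of a line bundle.
We call a model $X$ \emph{adapted} if it is pseudo-free and, for some
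such $s$, the associated rational map is a morphism
$$
\varphi \colon X \ \to \ \PP(V^*).
$$
Adapted models exist.
The translates of the open set $X_s := \varphi^{-1}(\{s \ne 0\})$ cover
$X$, and $P_u$ acts freely on $X_s$ by~(L2).
\end{construction}

\begin{lemma}
\label{lem:crit}
Let $\xi$ be a regular vector field on an adapted model $X$.
If $\xi(f)/f$ is constant for every eigenfunction $f$, then
$\xi \in \bg$.
\end{lemma}

\begin{proof}
The map $c(f) := \xi(f)/f$ is a homomorphism from the group of
eigenfunctions to $(\CC,+)$.
If $f$ is a nonconstant $B$-invariant, then so is $f+1$, and
$c(f)f = c(f+1)(f+1)$ implies $c(f) = 0$.
Hence $c(f)$ depends only on the weight of $f$.
So there is an $a \in \Lie(T)$ such that $\xi - a$ annihilates all
eigenfunctions.
By~(L1), the vector field $\xi - a$ is tangent to the general
$P_u$-orbit.

As $P_u$ acts freely on $X_s$, its Lie algebra spans a subbundle of the
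tangent bundle of $X_s$.
The regular vector field $\xi - a$ lies generically in this subbundle
and hence is a section of it.
Thus $\xi$ is a regular section of $\cE$ over $X_s$.
Every $G$-invariant prime divisor meets $X_s$.
By Remark~\ref{rem:poles}, $\xi$ is a global section of $\cE$.
\end{proof}

The following fact is familiar from the theory of invariant
valuations, compare~\cite[Chap.~4]{Ti}.
We give a direct proof.

\begin{lemma}
\label{lem:dominant}
Let $f$ be an eigenfunction of dominant weight $\lambda$.
If $f$ has no pole along any $G$-invariant prime divisor of any model,
then $f$ is constant.
\end{lemma}

\begin{proof}
Write $f = s_1/s_2$ with $B$-eigensections of a linearized line bundle
$\cL$ on a model.
Let $V$ be the simple module generated by $s_2$ and $\mu$ its highest
weight.
On a higher model, the base ideal of $V$ is of the form $\cO(-D)$ with
a $G$-invariant divisor $D$.
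Then $V$ is a base point free space of sections of $\cL(-D)$.
As a section of $\cL(-D)$, the product $s_1 = fs_2$ could have poles
only along $D$, and there it has none by assumption.

The section ring of $\cL(-D)$ is finite over $\Sym V$.
So we find a relation
$$
s_1^k + a_1s_1^{k-1} + \ldots + a_k \ = \ 0,
\qquad a_i \in \Sym^i V.
$$
Taking $T$-homogeneous parts, we may assume that $a_i$ has weight
$i(\mu+\lambda)$.
Some $a_i$ is nonzero, and for this index $-i\lambda$ is a sum of
positive roots, possibly empty.
For a Weyl group invariant scalar product, dominance of $\lambda$ gives
$(\lambda,-i\lambda) \ge 0$, and thus $\lambda = 0$.
Now each $a_i$ is a scalar multiple of $s_2^i$.
Hence $f$ is algebraic over $\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The inclusion $\bg \subseteq \hg$ is one of finite dimensional rational
$G$-modules.
It therefore suffices to show that every $B$-eigenvector
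$\xi \in \hg$ lies in $\bg$.
Its weight $\lambda$ is dominant.
For any eigenfunction $f$, the quotient $\xi(f)/f$ is zero or an
eigenfunction of weight $\lambda$.
By Proposition~\ref{prop:tangent} and Lemma~\ref{lem:dominant}, it is
constant.
Lemma~\ref{lem:crit} gives $\xi \in \bg$.
\end{proof}

\begin{corollary}[of proof]
\label{cor:scalars}
In the setting of Theorem~\ref{thm:red}, every $G$-invariant element of
$\hg$ acts on each eigenfunction by a scalar.
\end{corollary}

\section{Structure of the envelope}
\label{sec:structure}

We keep the notation of the preceding section.
Let $P^-$ be the parabolic subgroup opposite to $P$ with Levi subgroup
$L$, and set $F := G/P^-$.
Then $F$ is a product of flag varieties $F_i$ of the simple factors
$G_i$ of $G$, and the space of vector fields on $F$ is the direct sum
of the spaces $\Gamma(F_i,\cT_{F_i})$.

If $F_i$ is not a point, then Demazure's theorem~\cite{De} says that
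$\Gamma(F_i,\cT_{F_i})$ equals $\g_i := \Lie(G_i)$, except in the
following cases.
Here $\omega$ is the fundamental weight defining $F_i$, in Bourbaki's
numbering, and $Q^m$ denotes the smooth quadric of dimension $m$.
$$
\begin{array}{c|c|c|c}
G_i & F_i & \omega & \Gamma(F_i,\cT_{F_i})
\\ \hline
C_n, \ n \ge 2 & \PP^{2n-1} & \omega_1 & \mathfrak{sl}_{2n}
\\
B_n, \ n \ge 3 & \text{spinor variety} & \omega_n & \mathfrak{so}_{2n+2}
\\
G_2 & Q^5 & \omega_1 & \mathfrak{so}_7
\end{array}
$$
In these cases, we call $G_i$ an \emph{exceptional factor} of the
action.
The $G_i$-module $\Gamma(F_i,\cT_{F_i})$ is then the sum of $\g_i$ and
a nontrivial simple module not isomorphic to $\g_i$.

\begin{definition}
A torus $S \subseteq \Bir(Y)$ is \emph{central} if it commutes with $G$
and acts on every eigenfunction by a character.
\end{definition}

\begin{theorem}
\label{thm:structure}
Assume that $G$ is reductive and acts without homogeneous divisor.
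\begin{enumerate}
\item[(i)]
The envelope $\hG$ is reductive.
\item[(ii)]
The connected center of $\hG$ is a central torus and contains every
central torus.
\item[(iii)]
There is a $G$-equivariant isomorphism of Lie algebras
$[\hg,\hg] \cong \Gamma(F,\cT_F)$.
\end{enumerate}
\end{theorem}

We first bound $\hg = \bg$ from above, by restricting to a suitable
orbit closure.
The weights of the eigenfunctions are characters of $L$ and hence of
$P^-$.
Let $\s \subseteq \p^- := \Lie(P^-)$ be the common kernel of their
differentials.
Knop's description of the image of the moment map,
see~\cite{Kn1} and~\cite[Sec.~8]{Ti}, states that
\begin{equation}
\label{eq:knop}
M \ = \ G \cdot \s^\perp \ \subseteq \ \g^*.
\end{equation}

\begin{lemma}
\label{lem:upper}
In the setting of Theorem~\ref{thm:structure}, put $\z := \hg^G$.
\begin{enumerate}
\item[(i)]
The natural map $\g \to \Gamma(F,\cT_F)$ extends to a $G$-equivariant
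homomorphism of Lie algebras
$\varrho \colon \hg \to \Gamma(F,\cT_F)$ with kernel $\z$.
\item[(ii)]
An element of $\z$ that annihilates all eigenfunctions is zero.
\item[(iii)]
The subalgebra $\z$ is central in $\hg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an adapted model $X$ and eigenfunctions $f_1,\ldots,f_l$ whose
weights $\chi_1,\ldots,\chi_l$ generate the group of all weights of
eigenfunctions.
Choose $x \in X_s$ at which all $f_j$ are regular and nonzero.
For a regular dominant one-parameter subgroup $\nu$ of $T$, set
$$
x_0 \ := \ \lim_{t \to 0} \nu(t) \cdot x.
$$

We claim that $\h_{x_0} \subseteq \s$.
As $s$ does not vanish at $\varphi(x)$, the point $\varphi(x_0)$ is the
lowest weight line of $V^*$.
Its stabilizer is $P^-$, and we identify its orbit with $F$.
In particular, $\h_{x_0} \subseteq \p^-$.
Next, consider the linear forms
$$
\alpha_j \colon \g \ \to \ \CC,
\qquad
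\eta \ \mapsto \ \frac{\eta(f_j)}{f_j}(x).
$$
We have $(x,\alpha_j) \in N$.
Moreover, $\alpha_j$ vanishes on the positive root spaces and restricts
to $\chi_j$ on $\Lie(T)$.
Extending $\chi_j$ by zero on all root spaces, we obtain
\begin{equation}
\label{eq:limit}
(x_0,\chi_j) \ = \ \lim_{t \to 0} \nu(t) \cdot (x,\alpha_j) \ \in \ N.
\end{equation}
Thus all $\chi_j$ vanish on $\h_{x_0}$, which proves the claim.

Let $Z$ be the closure of $G \cdot x_0$.
Then $\varphi \colon Z \to F$ is a locally trivial fibration whose
fiber $Z_0$ is the closure of $P^- \cdot x_0$, an irreducible
projective variety.
Since $\s$ is $P^-$-invariant, $\h_z \subseteq \s$ holds for all
$z \in Z_0$.
So, with the homogeneous vector bundle $\cF := G \times^{P^-} \g/\s$ on
$F$, we have a surjection $\cE_{\vert Z} \to \varphi^*\cF$.
It induces a map of $G$-modules
$$
r \colon \hg \ = \ \Gamma(X,\cE) \ \to \ \Gamma(Z,\varphi^*\cF)
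\ = \ \Gamma(F,\cF).
$$

The map $r$ is injective.
Indeed, the total space of the dual of $\varphi^*\cF$ is a closed
irreducible subvariety $N' \subseteq N$.
Its image in $\g^*$ is $G \cdot \s^\perp$, which equals $M$
by~\eqref{eq:knop}.
The variety $\Spec R$ is irreducible and finite over $M$, so $N'$
dominates $\Spec R$ for dimension reasons.
An element of $\ker(r)$, viewed as a function in $R$, vanishes on $N'$
and therefore is zero.

The group $P^-$ acts trivially on $\p^-/\s$, so there is an exact
sequence
$$
0 \ \to \ (\p^-/\s) \otimes \cO_F \ \to \ \cF \ \to \ \cT_F \ \to \ 0.
$$
Let $\varrho$ be the composition of $r$ with the induced map to
$\Gamma(F,\cT_F)$.
Every $\xi \in \Gamma(X,\cE)$ is tangent to $G \cdot x_0$, and its
restriction to this orbit projects to $\varrho(\xi)$.
Hence $\varrho$ respects Lie brackets.
Its kernel embeds via $r$ into the trivial module $\p^-/\s$ and thus
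lies in $\z$.
Conversely, $\z \subseteq \ker(\varrho)$, because a flag variety has no
nonzero invariant vector fields.
This proves~(i).

Let $\zeta \in \z$ annihilate all eigenfunctions.
As a function on $N$, it is $G$-invariant and vanishes at
$(x,\alpha_j)$.
By~\eqref{eq:limit}, it vanishes at $(x_0,\chi_j)$.
So $r(\zeta) \in \p^-/\s$ is killed by all $\chi_j$, which gives
$r(\zeta) = 0$ and proves~(ii).

By Corollary~\ref{cor:scalars}, the commutator of two elements of $\z$
annihilates all eigenfunctions.
Thus $\z$ is commutative by~(ii).
For $\zeta \in \z$, the map $\operatorname{ad}(\zeta)$ is
$G$-equivariant with image in the ideal $\z$.
Hence it also vanishes on the nontrivial simple submodules of $\hg$.
This proves~(iii).
\end{proof}

Since $\varrho$ is injective on each $\g_i$, none of the $F_i$ is a
point.
It remains to see that an exceptional factor always grows.
We use the classification of homogeneous spaces of small rank, due to
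Akhiezer~\cite{Ak} and Panyushev~\cite{Pa}; see
also~\cite[Secs.~10 and~30]{Ti}.
It says that a homogeneous space of rank at most one is either
horospherical or obtained by parabolic induction from one of the
following spaces of semisimple groups: a quotient of ${\rm SL}_2$ by a
finite subgroup, or one of the spaces in Akhiezer's list.

For the groups of types $C_n$ ($n \ge 2$), $B_n$ ($n \ge 3$) and $G_2$,
this list contains the spaces
\begin{equation}
\label{eq:list}
\begin{aligned}
{\rm Spin}_7/G_2 &= Q^7 \setminus Q^6,
& \qquad
{\rm SO}_7/G_2 &= \PP^7 \setminus Q^6,
\\
G_2/{\rm SL}_3 &= Q^6 \setminus Q^5,
& \qquad
G_2/N({\rm SL}_3) &= \PP^6 \setminus Q^5.
\end{aligned}
\end{equation}
For all its other members of these types, the weights of the
eigenfunctions are multiples of $\omega_2$ in type $C_n$, of $\omega_1$
in type $B_n$, and of $\omega_2 - \omega_1$ in type $G_2$.

\begin{lemma}
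\label{lem:lower}
Let $G_i$ be an exceptional factor.
Then there is an embedding of $G_i$-modules
$\Gamma(F_i,\cT_{F_i}) \to \bg$.
\end{lemma}

\begin{proof}
Let $B_i \subseteq P_i$ be the Borel subgroup and the maximal parabolic
subgroup of $G_i$ given by $B$ and $P$, and let $\Omega$ be a general
$G_i$-orbit.
By~(L1), the general $B_i$-orbit in $\Omega$ is $P_i$-invariant, and
the general orbit of the unipotent radical of $B_i$ is a free orbit of
$(P_i)_u$.
Moreover, the weights of the $B_i$-eigenfunctions on $\Omega$ are
characters of $P_i$ and thus multiples of $\omega$.
In particular, $\Omega$ has rank at most one.

Suppose that $\Omega$ is induced from a proper parabolic subgroup
$Q^-$, opposite to $Q \supseteq B_i$, with a fiber of positive
dimension that is homogeneous under a semisimple quotient of $Q^-$.
The general $B_i$-orbit maps onto the big cell of $G_i/Q^-$, whose
stabilizer is $Q$.
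This gives $P_i \subseteq Q$ and hence $P_i = Q$.
But then the general orbit of the unipotent radical of $B_i$ has
dimension greater than that of $(P_i)_u$, a contradiction.

By the classification, $\Omega$ is therefore horospherical or one of
the spaces~\eqref{eq:list}.
In the horospherical case, maximality of $P_i$ shows that $\Omega$ is
$F_i$ itself or the complement of the zero section in a nontrivial line
bundle $\cL$ on $F_i$.

Let $\widetilde G_i$ be the simply connected group with Lie algebra
$\widetilde\g_i := \Gamma(F_i,\cT_{F_i})$.
In each of these cases, $\widetilde G_i$ acts on $\Omega$, extending
the action of $\g_i$.
For the spaces~\eqref{eq:list}, it acts through ${\rm SO}_8$ or
${\rm SO}_7$.
The action commutes with all $G_i$-equivariant automorphisms of
$\Omega$, since the only nontrivial ones are the fiberwise scalings of
$\cL$ and the sign changes of the affine quadrics.

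The action extends to the completion of $\Omega$ given by $F_i$,
$\PP(\cL \oplus \cO)$, $Q^m$ or $\PP^m$, respectively.
Every boundary component is a complete $G_i$-orbit of codimension one
with nontrivial normal bundle.
So the isotropy algebra acts nontrivially on the normal line, and
$\g_i$ generates the sheaf of vector fields tangent to the boundary.
By Proposition~\ref{prop:closure}, applied to $\Omega$, each element of
$\widetilde\g_i$ satisfies on $\Omega$ a monic equation with
coefficients in $\Sym \g_i$.

There are only countably many possibilities for $\Omega$, and the
points of a model with a given orbit type form a constructible set.
Hence all $G_i$-orbits in some dense open subset are isomorphic to one
fixed $\Omega$.
Transport the vector fields of $\widetilde\g_i$ from $\Omega$ to each
of these orbits.
The result does not depend on the choice of the equivariant
isomorphism.
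We obtain sections of the tangent bundle with constructible graphs,
that is, rational vector fields on $Y$.
They satisfy the same monic equations as on $\Omega$ and thus belong
to $\bg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The image of the homomorphism $\varrho$ from Lemma~\ref{lem:upper}
contains all $\g_i$.
For an exceptional factor, the submodule of $\bg$ provided by
Lemma~\ref{lem:lower} has no nonzero $G_i$-invariants.
So $\varrho$ maps it injectively to $\Gamma(F_i,\cT_{F_i})$, and hence
onto this space.
Thus $\varrho$ is surjective.
Its target is semisimple and its kernel $\z$ is central.
Consequently, $\z$ is the center of $\hg$, we have
$\hg = \z \oplus [\hg,\hg]$, and~(iii) holds.

Let $C$ be the connected center of $\hG$.
By Corollary~\ref{cor:scalars}, it acts on every eigenfunction by a
character.
By Lemma~\ref{lem:upper}~(ii), finitely many of these characters define
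a homomorphism with finite kernel from $C$ to a torus.
So $C$ is a central torus.
The quotient $\hG/C$ has a semisimple Lie algebra, which proves~(i).

Finally, let $S$ be any central torus.
Perform Construction~\ref{constr:adapted} starting from a model on
which $G \times S$ acts.
The $B$-eigensections of the same weight as $s$ form an $S$-module, and
their lines all have the stabilizer $P$.
So we may take $s$ to be an $S$-eigenvector.
Then the rational maps to $\PP(V^*)$ and to the Grassmannian are
$S$-invariant.
Resolving them equivariantly, we get an adapted model $X$ with a
regular $S$-action.
Lemma~\ref{lem:crit} yields $\Lie(S) \subseteq \bg^G = \z$.
As $S$ and $C$ are connected algebraic subgroups of $\Aut(X)^0$, we
conclude $S \subseteq C$.
\end{proof}

\section{Applications}
\label{sec:appl}

We begin with the realization criterion for reductive groups, which is
immediate from Theorem~\ref{thm:structure}.

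\begin{corollary}
\label{cor:redcrit}
Let a connected reductive group $G$ act faithfully and without
homogeneous divisor.
Then the following statements are equivalent.
\begin{enumerate}
\item[(i)]
There is a model $X$ with $\Aut(X)^0 = G$.
\item[(ii)]
The action has no exceptional factor and $G$ contains every central
torus.
\end{enumerate}
Moreover, if all simple factors of $G$ are of type $A$, $D$, $E$ or
$F$, then $G$ and $\hG$ have the same semisimple part.
\end{corollary}

A central torus fixes all invariant rational functions and so acts by
equivariant automorphisms on the general $G$-orbits.
In particular, it is trivial if the general isotropy groups have finite
index in their normalizers.

\begin{example}[Groups acting transitively on spheres]
Consider the linear actions of $G_2$ on $\CC^7$, of ${\rm Spin}_7$ on
$\CC^8$ and of ${\rm Spin}_9$ on $\CC^{16}$.
In each case, the general orbits are affine quadrics, and they coincide
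with those of the ambient special orthogonal group.
By Remark~\ref{rem:homdiv}, there is no homogeneous divisor.
Each general isotropy group fixes exactly two points of its orbit, so
all central tori are trivial.

For $G_2$ and ${\rm Spin}_7$, the flag variety $F$ is $Q^5$ and $Q^6$,
respectively, and the factor is exceptional.
The envelopes are ${\rm SO}_7$ and ${\rm SO}_8$.
For ${\rm Spin}_9$, both $\omega_1$ and $\omega_4$ occur as weights of
eigenfunctions, so $P$ is not maximal.
Hence there is a smooth projective model of $\CC^{16}$ with connected
automorphism group ${\rm Spin}_9$.
\end{example}

\begin{corollary}
Assume that $\dim(Y) \ge 2$ and that the general isotropy group is
finite.
If $G$ is reductive or has no dense orbit, then there is a model $X$
with $\Aut(X)^0 = G$.
\end{corollary}

\begin{proof}
The isotropy group of a complete orbit of codimension one would be a
parabolic subgroup of dimension at most one.
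This would force $\dim(G) \le 1$, so the orbit would be a point and
$\dim(Y) = 1$.
Thus there is no homogeneous divisor.
Moreover, $\cE = \g \otimes \cO$ is trivial and hence $\bg = \g$.
\end{proof}

Next, we compare two given groups.
The criterion is the one of Brylinski and Kostant~\cite{BK} for shared
nilpotent orbits, applied to the image of the moment map.

\begin{corollary}
Let $G$ be as in Theorem~\ref{thm:nodense} or~\ref{thm:red}.
Let $G \subseteq G' \subseteq \Bir(Y)$ be a connected linear algebraic
group and $M' \subseteq \Lie(G')^*$ the closure of the image of its
moment map.
Then $G'$ acts regularly on every model of the $G$-action if and only
if $M' \cap \g^\perp = \{0\}$ holds.
\end{corollary}

\begin{proof}
On a model of the $G'$-action, both $G'$ and $\hG$ act regularly.
So $G' \subseteq \hG$ is equivalent to $\Lie(G') \subseteq \hg = \bg$.
The latter means that $\CC[M']$ is finite over $\CC[\g]$.
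For the cone $M'$, this holds precisely if the fiber of $M' \to \g^*$
over the origin is a point.
\end{proof}

We conclude with a stable version, valid without any assumption on the
action.
Regard $\Bir(\PP^n)$ as a subgroup of
$\Bir(\PP^n \times \PP^2) \cong \Bir(\PP^{n+2})$.

\begin{corollary}
Let $G \subseteq \Bir(\PP^n)$ be any connected linear algebraic group.
Then $\bg$ is the Lie algebra of all vector fields on a smooth
projective rational variety of dimension $n+2$.
Moreover, as a subgroup of $\Bir(\PP^{n+2})$, the group $G$ is the
connected automorphism group of a smooth projective model if and only
if $\g = \bg$ holds.
\end{corollary}

\begin{proof}
On any model of $\PP^n \times \PP^2$, all $G$-orbits have codimension
at least two, so Theorem~\ref{thm:nodense} applies.
If $X$ is a pseudo-free model of $\PP^n$, then $X \times \PP^2$ is
pseudo-free and its sheaf $\cE$ is pulled back from $X$.
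By Proposition~\ref{prop:closure}, the two actions have the same
integral closure $\bg$.
\end{proof}

\end{document}
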